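\documentclass[conference]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\sat}[1]{\llbracket #1 \rrbracket}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\cond}{\mathbin{?}}
\newcommand{\MSO}{\textsf{MSO}}
\newcommand{\swMSO}{\textsf{step-wMSO}}
\newcommand{\cwMSO}{\textsf{core-wMSO}}
\newcommand{\cwFO}{\textsf{core-wFO}}
\newcommand{\out}{\mathtt{out}}
\newcommand{\tsum}{{\textstyle\sum}}
\newcommand{\tprod}{{\textstyle\prod}}

\title{Completeness of Weighted Monadic Second-Order Logic by Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under its abstract semantics, a formula of weighted monadic second-order logic assigns to each word a multiset of strings of weights.
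Achilleos and Pedersen (2021) axiomatized the equations that hold between such formulas.
Their last rule compares multiplicities up to a threshold, which they obtain from weighted automata and linear algebra.
We give a simpler proof of their completeness theorem, which also shows that this rule is redundant.
The summands of two equivalent sums can be matched by a definable bijection, and the equation then follows by exchanging two sums.
We also give a short proof of their theorem that equational satisfiability is undecidable for the first-order fragment, using one weight instead of two.
\end{abstract}

\begin{IEEEkeywords}
weighted logic, monadic second-order logic, axiomatization, definable bijections, satisfiability
\end{IEEEkeywords}

\section{Introduction}

Weighted monadic second-order logic describes quantities associated with a word, much as monadic second-order logic (\MSO) describes its Boolean properties.
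In the version \cwMSO\ of Gastin and Monmege \cite{GM18}, a formula first produces a multiset of strings of weights, which can afterwards be evaluated in a semiring or another structure.
An equation that holds for the multisets thus holds in all these structures at once.

Achilleos and Pedersen proved that a system of axioms (S1)--(S4) and (C1)--(C17) derives exactly these equations \cite[Theorem 7]{AP21}.
All but the last are elementary laws of conditionals, products, and sums.
Rule (C17) equates two sums when their multiplicities agree up to a large threshold.
The proof in \cite{AP21} builds on completeness theorems for two fragments, the translation of formulas into weighted automata from \cite{GM18}, a bound from linear algebra on the length of a word that separates two such automata, and an \MSO\ formula that compares multiplicities.
Its authors close by asking for an axiomatization that stays nearer to the syntax of formulas than (C17) does.

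\subsubsection*{Our contribution}
We prove that the elementary laws are already complete (Theorem~\ref{thm:main}).
Each formula is provably equal to some $\sum_{\vec X}\Theta$, where $\Theta$ contains no sum.
If two such formulas are equivalent, then an \MSO\ formula $\beta(\vec X,\vec Y)$ defines a bijection that matches their nonzero summands with equal ones.
The derivation is then a double count of the matched pairs:
\[
\sum_{\vec X}\Theta_1
\approx \sum_{\vec X}\sum_{\vec Y}\beta\cond\Theta_1
\approx \sum_{\vec Y}\sum_{\vec X}\beta\cond\Theta_2
\approx \sum_{\vec Y}\Theta_2 .
\]
The proof consists of the construction of $\beta$ and three short syntactic lemmas.
It needs no weighted automata, dimension argument, or threshold, and no completeness theorem for the fragment with binary sums.
Beyond the calculus for \MSO\ that is part of the proof system, we rely only on the equivalence of \MSO\ with finite automata and on Dickson's lemma.
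The theorem as stated in \cite{AP21}, including the existence of the threshold and the soundness of (C17), follows as Corollary~\ref{cor:original}.

The other principal result of \cite{AP21}, Theorem 8 there, is that with two weights one cannot decide whether two formulas agree on some input, even in the first-order fragment.
That reduction pads Turing machine configurations with blocks of exponential length.
In Section~\ref{sec:undec}, which is independent of the completeness proof, we replace it by one sum of squares over the run of a counter machine.

\subsubsection*{Related work}
Weighted \MSO\ originates with Droste and Gastin \cite{DG07}.
The axioms that we use are those of \cite{AP21}.
So are the induction in Lemma~\ref{lem:sumfree} and the idea, in Lemma~\ref{lem:nf}, of merging two sums by means of an empty and a full set.
We assume no result of that paper.

The closest precedent for our bijection is the work of B\'eal, Lombardy, and Sakarovitch \cite{BLS05,BLS06}.
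They show that equivalent automata with multiplicities in $\mathbb N$ are conjugate to a third one, and they decompose conjugacies into coverings and co-coverings.
They deduce that regular languages with equally many words of each length are in letter-to-letter rational bijection.
Theorem~\ref{thm:bijection} is this statement with a word as a parameter, and should be regarded as a variant of their result.
Obtaining finitely many generators from subtraction and Dickson's lemma is also an idea from that line of work; see \'Esik and Maletti \cite[Section 5.3]{EM10}.
We give a direct proof that avoids conjugacies and coverings.
Simulations between automata, which are conjugacies under another name, have served in completeness proofs before, for instance for rational series over $\mathbb N$ \cite{BE09}.
We know of no earlier use of definable bijections to axiomatize \cwMSO, and of no proof of its completeness other than that in \cite{AP21}.

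Counter machines \cite{ABK11} and squared polynomials \cite{Bell19} are both familiar tools in undecidability proofs for weighted automata.

\section{Preliminaries}

We identify a word over a product alphabet $A\times B$ with a pair $(u,v)$ of words of equal length.
For $L\subseteq(A\times B)^*$ and $u\in A^*$, let $L(u)=\{v\mid(u,v)\in L\}$.
A sublist of a list is obtained by deleting any of its entries.

Formulas of \MSO\ are built from $\top$, $P_a(x)$, $x\le y$, and $x\in X$, with $a$ in a finite alphabet $\Sigma$, by Boolean connectives and quantifiers.
They are evaluated at pairs $(w,\sigma)$ of a \emph{nonempty} word and a valuation.
We write $\vec X$ for a possibly empty sequence of distinct variables, each of first or second order.
A \emph{solution} of $\varphi$ in $\vec X$ at $(w,\sigma)$ is an assignment to $\vec X$ that makes $\varphi$ true when all other variables keep their values under $\sigma$.
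A word together with values for a finite set $V$ of variables is coded in the usual way as a word over $\Sigma\times\{0,1\}^V$.

We use two classical facts.
\begin{itemize}
\item \emph{The B\"uchi--Elgot--Trakhtenbrot theorem} \cite{B60,E61,T61}.
A set of such codes is regular if and only if it is defined by an \MSO\ formula with free variables in $V$.
The translations are effective, so \MSO\ validity on finite words is decidable.
\item \emph{Dickson's lemma} \cite{D13}.
Every antichain of $\mathbb N^k$, ordered componentwise, is finite.
\end{itemize}

\section{Syntax and semantics}

Fix a set $R$ of weights.
With $r$ ranging over $R$ and $\varphi$ over \MSO, the formulas $\Psi$ of \swMSO\ and $\Phi$ of \cwMSO\ are
\begin{align*}
\Psi &::= r \mid \varphi\cond\Psi:\Psi,\\
\Phi &::= \nil \mid \tprod_x\Psi \mid \varphi\cond\Phi:\Phi \mid \Phi+\Phi \mid \tsum_x\Phi \mid \tsum_X\Phi .
\end{align*}
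The fragment \cwFO\ has no second-order variables.
The letter $\chi$ stands for a formula of either layer, $\varphi\cond\Phi$ abbreviates $\varphi\cond\Phi:\nil$, and $\sum_{\vec X}$ is an iterated sum.

The value $\sat{\chi}(w,\sigma)$ is a weight in \swMSO\ and a finite multiset of strings over $R$ in \cwMSO.
The formula $r$ has value $r$, and $\nil$ has the empty multiset as value.
A conditional takes the value of its first branch if its condition holds, and that of its second branch otherwise.
The value of $\prod_x\Psi$ consists of one copy of $r_1\cdots r_{|w|}$, where $r_i=\sat{\Psi}(w,\sigma[x\mapsto i])$.
Finally, $+$ is multiset union, and $\sum_x$ and $\sum_X$ take the multiset union over all positions and all sets of positions, respectively.

Throughout, $\Gamma$ is a finite set of \MSO\ formulas.
We write $\chi_1\sim_\Gamma\chi_2$ if the two formulas have the same value at every $(w,\sigma)$ that satisfies $\Gamma$.
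An empty $\Gamma$ is omitted.

\section{Axioms}

Table~\ref{tab:axioms} lists the axioms of \cite{AP21} other than (C17), under their original names.
We write $\Gamma\vdash\chi_1\approx\chi_2$ for derivability from this table together with reflexivity, symmetry, transitivity, and congruence for conditionals and for $+$.
In \cite{AP21}, the premises that are \MSO\ formulas are derived in a sound and complete calculus for \MSO\ on finite words \cite{GC12}.
We therefore write them as $\Gamma\models\varphi$.

\begin{table*}
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{r l}
\hline
(S1), (C6): & $\Gamma\vdash\chi_1\approx\chi_2$ implies $\Gamma\cup\{\varphi\}\vdash\chi_1\approx\chi_2$\\
(S2), (C7): & $\Gamma\vdash\neg\varphi\cond\chi_1:\chi_2\approx\varphi\cond\chi_2:\chi_1$\\
(S3), (C8): & $\Gamma\vdash\varphi\cond\chi_1:\chi_2\approx\chi_1$, if $\Gamma\models\varphi$\\
(S4), (C9): & $\Gamma\cup\{\varphi\}\vdash\chi_1\approx\chi$ and $\Gamma\cup\{\neg\varphi\}\vdash\chi_2\approx\chi$ imply $\Gamma\vdash\varphi\cond\chi_1:\chi_2\approx\chi$\\
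\hline
(C1): & $\Gamma\vdash\Phi+\nil\approx\Phi$\\
(C2): & $\Gamma\vdash\Phi_1+\Phi_2\approx\Phi_2+\Phi_1$\\
(C3): & $\Gamma\vdash(\Phi_1+\Phi_2)+\Phi_3\approx\Phi_1+(\Phi_2+\Phi_3)$\\
(C4): & $\Gamma\vdash\Psi_1\approx\Psi_2$ implies $\Gamma\vdash\prod_x\Psi_1\approx\prod_x\Psi_2$, if $x$ is not free in $\Gamma$\\
(C5): & $\Gamma\vdash\prod_x\Psi\approx\prod_y\Psi[y/x]$, if $y$ does not occur in $\Psi$\\
(C10): & $\Gamma\vdash(\varphi\cond\Phi_1:\Phi_2)+\Phi\approx\varphi\cond(\Phi_1+\Phi):(\Phi_2+\Phi)$\\
\hline
(C11): & $\Gamma\vdash\Phi_1\approx\Phi_2$ implies $\Gamma\vdash\sum_X\Phi_1\approx\sum_X\Phi_2$, if $X$ is not free in $\Gamma$\\
(C12): & $\Gamma\vdash\sum_X\Phi\approx\sum_Y\Phi[Y/X]$, if $Y$ has the order of $X$ and does not occur in $\Phi$\\
(C13): & $\Gamma\vdash\sum_X\sum_Y\Phi\approx\sum_Y\sum_X\Phi$\\
(C14): & $\Gamma\vdash\sum_X(\Phi_1+\Phi_2)\approx(\sum_X\Phi_1)+(\sum_X\Phi_2)$\\
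(C15): & $\Gamma\vdash\varphi\cond(\sum_X\Phi_1):(\sum_X\Phi_2)\approx\sum_X(\varphi\cond\Phi_1:\Phi_2)$, if $X$ is not free in $\varphi$\\
(C16): & $\Gamma\vdash\Phi\approx\sum_X\varphi\cond\Phi$, if $\Gamma\models\exists!X.\varphi$ and $X$ does not occur in $\Phi$\\
\hline\\
\end{tabular}
\caption{The axioms. In (C11)--(C16), each of $X$ and $Y$ may be of first or second order.}
\label{tab:axioms}
\end{table*}

\begin{remark}
In the arXiv text of \cite{AP21}, (C15) has the two branches on its right side interchanged, and its side condition is not stated.
We use the evidently intended form, as both corrections are necessary for soundness.
\end{remark}

By (C7) and (C8), we have $\Gamma\vdash\varphi\cond\Phi_1:\Phi_2\approx\Phi_2$ whenever $\Gamma\models\neg\varphi$.
We refer to this equation and to (C8) as \emph{evaluating} a conditional.
By congruence and (C11), an equation derived without assumptions can be applied to any \cwMSO\ subformula, and we do so without comment.

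\section{Completeness for Full \cwMSO}

We first construct the bijection, then derive the three syntactic lemmas, and finally put them together.

\subsection{Definable Bijections}

A finite automaton cannot in general compare the ranks of two words in two large sets.
We therefore cut the sets into blocks of bounded size, and match by rank inside each block.

\begin{theorem}\label{thm:bijection}
Let $L_1,L_2\subseteq(A\times B)^*$ be regular, with $|L_1(u)|=|L_2(u)|$ for all $u\in A^*$.
There is a regular $M\subseteq(A\times B\times B)^*$ such that, for all $u$, the set $M(u)$ is the graph of a bijection from $L_1(u)$ to $L_2(u)$.
\end{theorem}

\begin{proof}
By the product construction, there is a complete deterministic automaton, with states $Q$ and initial state $q_0$, that accepts $L_1$ with final states $F_1$ and $L_2$ with final states $F_2$.
For $q\in Q$ and $u\in A^*$, let
\[
d(q,u)=|\{v\mid q\cdot(u,v)\in F_1\}|-|\{v\mid q\cdot(u,v)\in F_2\}|.
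\]
Call a list $t=(q_1,\dots,q_k)$ of states, with repetitions allowed, \emph{balanced} if $\sum_i d(q_i,u)=0$ for all $u\in A^*$.
By hypothesis, $(q_0)$ is balanced.
For $a\in A$, let $t\cdot a$ be the list of the states $q_i\cdot(a,b)$, indexed by the pairs $(i,b)\in\{1,\dots,k\}\times B$ in lexicographic order.
If $t$ is balanced then so is $t\cdot a$, because
\[
d(q,au)=\sum_{b\in B}d(q\cdot(a,b),u).
\]

\emph{Minimal lists.}
Let $T$ be the set of nonempty balanced lists that have no nonempty proper balanced sublist.
Deleting a balanced sublist from a balanced list leaves a balanced list.
Hence every balanced list can be partitioned into sublists that belong to $T$.
Fix one such partition of $t\cdot a$ for each $t\in T$ and $a\in A$.

Whether a list is balanced depends only on the vector in $\mathbb N^Q$ that counts the occurrences of each state.
By minimality, the vectors of the lists in $T$ form an antichain.
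Dickson's lemma shows that there are finitely many of them, so $T$ is finite.

\emph{Blocks.}
By induction on $u$, we partition $B^{|u|}$ into lists $(v_1,\dots,v_k)$, called \emph{blocks}, such that the \emph{type}
\[
\bigl(q_0\cdot(u,v_1),\dots,q_0\cdot(u,v_k)\bigr)
\]
of each block is in $T$.
For $u=\varepsilon$, the only block is $(\varepsilon)$, of type $(q_0)$.
Given a block $(v_1,\dots,v_k)$ for $u$ of type $t$, the state $q_0\cdot(ua,v_ib)$ is entry $(i,b)$ of $t\cdot a$.
Split the words $v_ib$ according to the fixed partition of $t\cdot a$.
Doing this for every block for $u$ gives the blocks for $ua$.

Balance at the empty word says that a list in $T$ has equally many entries in $F_1$ and in $F_2$.
So a block for $u$ has equally many members in $L_1(u)$ and in $L_2(u)$.
In each block, match the $j$th member that lies in $L_1(u)$ with the $j$th member that lies in $L_2(u)$, for every $j$.
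This defines a bijection $M(u)$.

\emph{Regularity.}
Consider the automaton whose states are a rejecting sink and the triples $(t,i,i')$, where $t\in T$ and $i,i'$ are indices of $t$.
It starts in $((q_0),1,1)$.
In state $(t,i,i')$, on the letter $(a,b,b')$, it looks up entries $(i,b)$ and $(i',b')$ in the fixed partition of $t\cdot a$.
If they lie in the same part, its next state is that part with their two indices in it.
Otherwise it moves to the sink.

Words in different blocks have their extensions in different blocks.
Thus, by induction, after reading $(u,v,v')$ the automaton is in the sink if $v$ and $v'$ lie in different blocks for $u$, and otherwise it holds the type of their block and their indices in it.
These data determine whether $v$ is matched with $v'$, so a suitable set of final states accepts $M$.
\end{proof}

\begin{corollary}\label{cor:bijection}
Let $\vec X$ and $\vec Y$ be disjoint, and let $\theta_1,\theta_2$ be \MSO\ formulas with no variable of $\vec Y$ free in $\theta_1$ and none of $\vec X$ free in $\theta_2$.
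Suppose that at every $(w,\sigma)$, $\theta_1$ has as many solutions in $\vec X$ as $\theta_2$ has in $\vec Y$.
Then there is an \MSO\ formula whose solutions in $\vec X\vec Y$, at every $(w,\sigma)$, form the graph of a bijection between these two sets.
\end{corollary}

\begin{proof}
Let $V$ be the set of the remaining free variables, $A=\Sigma\times\{0,1\}^V$, and $B=\{0,1\}^{\vec X}\cup\{0,1\}^{\vec Y}$.
The codes of the models of $\theta_i$ form a regular language $L_i$ over $A\times B$.
If $u\in A^*$ is a code, then $|L_1(u)|=|L_2(u)|$ by hypothesis, and otherwise both sets are empty.
The language $M$ of Theorem~\ref{thm:bijection} is a regular set of codes for the variables $V,\vec X,\vec Y$, so it is defined by an \MSO\ formula.
\end{proof}

\subsection{Derived Equations}

\begin{definition}
A formula is \emph{sum-free} if it contains neither $+$ nor $\sum$.
A \emph{normal form} is a \cwMSO\ formula $\sum_{\vec X}\Theta$ with $\Theta$ sum-free.
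\end{definition}

The value of a sum-free \cwMSO\ formula is either empty or one copy of a single string.
In the latter case, we say that the formula \emph{returns} that string.

\begin{lemma}\label{lem:sumfree}
If $\chi_1,\chi_2$ are sum-free formulas of the same layer and $\chi_1\sim_\Gamma\chi_2$, then $\Gamma\vdash\chi_1\approx\chi_2$.
\end{lemma}

\begin{proof}
We use induction on the total size of the two formulas, for all $\Gamma$ at once.
If $\Gamma$ has no model, then (S2) and (S3), or (C7) and (C8), give
\[
\Gamma\vdash\chi_1\approx\top\cond\chi_1:\chi_2\approx\neg\top\cond\chi_2:\chi_1\approx\chi_2 .
\]
If one formula is a conditional, say $\chi_1=\varphi\cond\chi':\chi''$, then $\chi'\sim_{\Gamma\cup\{\varphi\}}\chi_2$ and $\chi''\sim_{\Gamma\cup\{\neg\varphi\}}\chi_2$.
The inductive hypothesis and (S4) or (C9) apply.

In the remaining case, evaluation at a model of $\Gamma$ shows that the formulas are the same weight, are both $\nil$, or are both products.
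Only products need an argument.
By (C5), we may take them to be $\prod_x\Psi_1$ and $\prod_x\Psi_2$, with $x$ not in $\Gamma$.
Comparing their strings at position $\sigma(x)$ shows that $\Psi_1\sim_\Gamma\Psi_2$.
The inductive hypothesis and (C4) finish the proof.
\end{proof}

For each variable we fix a formula with exactly one solution in it: let $\zeta_Y$ be $\forall z.\,z\in Y$ if $Y$ is of second order, and $\forall z.\,Y\le z$ if $Y$ is of first order.

\begin{lemma}\label{lem:unique}
Suppose that no variable of $\vec Y$ occurs in $\Phi$, and that $\beta$ has at most one solution in $\vec Y$ at every $(w,\sigma)$.
Then $\vdash(\exists\vec Y.\beta)\cond\Phi\approx\sum_{\vec Y}\beta\cond\Phi$.
\end{lemma}

\begin{proof}
For a single variable $Y$, we have
\begin{align*}
\{\exists Y.\beta\}&\vdash\Phi\approx\tsum_Y\beta\cond\Phi,\\
\{\neg\exists Y.\beta\}&\vdash\nil\approx\tsum_Y\zeta_Y\cond\nil\approx\tsum_Y\beta\cond\Phi .
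\end{align*}
The first step in each line is (C16).
The last step is (C11), since under $\neg\exists Y.\beta$ both summands are provably $\nil$: one by Lemma~\ref{lem:sumfree}, and the other by evaluation.
Now apply (C9).

The general case follows by induction on the length of $\vec Y$, the empty sequence being trivial.
If $\vec Y=Y\vec Z$, then $\exists\vec Z.\beta$ always has at most one solution in $Y$, and $\beta$ at most one in $\vec Z$.
Hence
\[
\vdash(\exists\vec Y.\beta)\cond\Phi\approx\tsum_Y(\exists\vec Z.\beta)\cond\Phi\approx\tsum_Y\tsum_{\vec Z}\beta\cond\Phi.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nf}
For every \cwMSO\ formula $\Phi$ there is a normal form $\Phi'$ with $\vdash\Phi\approx\Phi'$.
\end{lemma}

\begin{proof}
We use induction on $\Phi$.
The formula $\nil$ and all products are normal forms.
By (C12), the summation variables of a normal form can be replaced by fresh ones, so the case of $\sum_X$ is immediate.

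For the two binary operators, take normal forms of the arguments $\Phi_1,\Phi_2$ with disjoint, fresh summation variables.
Add to each the variables of the other, by the instance $\Theta\approx\sum_Y\zeta_Y\cond\Theta$ of (C16), and reorder by (C13).
This gives $\vdash\Phi_i\approx\sum_{\vec X}\Theta_i$ for $i=1,2$, with the same fresh $\vec X$ and with $\Theta_i$ sum-free.
By (C15) and (C14),
\begin{align*}
&\vdash\varphi\cond\Phi_1:\Phi_2\approx\tsum_{\vec X}(\varphi\cond\Theta_1:\Theta_2),\\
&\vdash\Phi_1+\Phi_2\approx\tsum_{\vec X}(\Theta_1+\Theta_2).
\end{align*}
It remains to remove the last $+$.
Let $Z$ be a fresh second-order variable and let $\eta$ be $\forall z.\,\neg(z\in Z)$.
Since words are nonempty, $\zeta_Z$ and $\eta$ exclude each other.
We get
\begin{align*}
\vdash\Theta_1+\Theta_2
&\approx\tsum_Z\bigl((\zeta_Z\cond\Theta_1)+(\eta\cond\Theta_2)\bigr)\\
&\approx\tsum_Z\bigl(\zeta_Z\cond\Theta_1:(\eta\cond\Theta_2)\bigr).
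\end{align*}
The first step uses (C16) and (C14).
The second uses (C9): by evaluation, (C1), and (C2), the summand in the first line is provably $\Theta_1$ under $\zeta_Z$, and provably $\eta\cond\Theta_2$ under $\neg\zeta_Z$.
\end{proof}

\subsection{Soundness and Completeness}

\begin{theorem}[Completeness without (C17)]\label{thm:main}
Let $\Gamma$ be finite and let $\Phi_1,\Phi_2$ be \cwMSO\ formulas.
Then $\Phi_1\sim_\Gamma\Phi_2$ if and only if $\Gamma\vdash\Phi_1\approx\Phi_2$.
\end{theorem}

\begin{proof}
\emph{Soundness.}
The first four rows of Table~\ref{tab:axioms} and (C10) are checked by cases on the truth of $\varphi$.
Axioms (C1)--(C3), (C13), and (C14) hold because multisets form a commutative monoid, while (C5) and (C12) rename a bound variable.
In (C4), (C11), and (C15), the side condition ensures that changing the bound variable does not affect $\Gamma$, respectively $\varphi$.
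In (C16), exactly one summand passes the test, and it has the value of $\Phi$.

\emph{Completeness.}
If $\Phi_1\sim_\Gamma\Phi_2$, then $(\bigwedge\Gamma)\cond\Phi_1\sim(\bigwedge\Gamma)\cond\Phi_2$.
A derivation of the latter equation yields $\Gamma\vdash\Phi_1\approx\Phi_2$ by (C6) and (C8).
So we may assume that $\Gamma$ is empty.
By Lemma~\ref{lem:nf}, (C12), and soundness, we may also assume that
\[
\Phi_1=\tsum_{\vec X}\Theta_1\quad\text{and}\quad\Phi_2=\tsum_{\vec Y}\Theta_2
\]
are normal forms, and that neither contains a summation variable of the other.

Let $R_0$ be the finite set of weights in these formulas, and take fresh second-order variables $\vec W=(W_r)_{r\in R_0}$.
Say that $\vec W$ \emph{represents} $\gamma\in R_0^{|w|}$ if each $W_r$ is the set of positions of $r$ in $\gamma$.
For a \swMSO\ formula $\Psi$, a Boolean combination $[\Psi=r]$ of its conditions expresses that its value is $r$.
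For sum-free $\Theta$ with weights in $R_0$, define $\out(\Theta)$ by
\begin{align*}
\out(\nil)&=\neg\top,\\
\out(\tprod_x\Psi)&=\forall x.{\textstyle\bigwedge_{r\in R_0}}(x\in W_r\leftrightarrow[\Psi=r]),\\
\out(\varphi\cond\Theta:\Theta')&=(\varphi\land\out(\Theta))\lor(\neg\varphi\land\out(\Theta')).
\end{align*}
This \MSO\ formula holds exactly when $\Theta$ returns a string and $\vec W$ represents it.

If $\vec W$ represents $\gamma$, then the number of solutions of $\out(\Theta_1)$ in $\vec X$ is the multiplicity of $\gamma$ in the value of $\Phi_1$.
If $\vec W$ represents no string, the number is zero.
The same holds for $\out(\Theta_2)$, $\vec Y$, and $\Phi_2$.
As $\Phi_1\sim\Phi_2$, Corollary~\ref{cor:bijection} gives a formula $\beta_0$ that defines a bijection between the two sets of solutions.

Let $\beta=\exists\vec W.\beta_0$, which defines the union of these bijections over all values of $\vec W$.
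Each assignment to $\vec X$, or to $\vec Y$, is a solution for at most one value of $\vec W$.
Hence, at every $(w,\sigma)$, $\beta$ defines a bijection from the assignments to $\vec X$ at which $\Theta_1$ returns a string to the assignments to $\vec Y$ at which $\Theta_2$ does, and matched assignments return the same string.
In particular,
\begin{gather*}
\Theta_1\sim(\exists\vec Y.\beta)\cond\Theta_1,\qquad
\Theta_2\sim(\exists\vec X.\beta)\cond\Theta_2,\\
\beta\cond\Theta_1\sim\beta\cond\Theta_2 .
\end{gather*}
All of these formulas are sum-free.
Therefore
\begin{align*}
\vdash\tsum_{\vec X}\Theta_1
&\approx\tsum_{\vec X}(\exists\vec Y.\beta)\cond\Theta_1 &&\text{Lemma~\ref{lem:sumfree}}\\
&\approx\tsum_{\vec X}\tsum_{\vec Y}\beta\cond\Theta_1 &&\text{Lemma~\ref{lem:unique}}\\
&\approx\tsum_{\vec Y}\tsum_{\vec X}\beta\cond\Theta_2 &&\text{Lemma~\ref{lem:sumfree}, (C13)}\\
&\approx\tsum_{\vec Y}(\exists\vec X.\beta)\cond\Theta_2 &&\text{Lemma~\ref{lem:unique}}\\
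&\approx\tsum_{\vec Y}\Theta_2 &&\text{Lemma~\ref{lem:sumfree}},
\end{align*}
as required.
\end{proof}

\subsection{The System with (C17)}

Adding a rule preserves completeness.
To recover the exact statement of \cite{AP21}, we only need to check that (C17) is well defined and sound.
The rule refers to a computable function $\ell$ with the following property:
\begin{itemize}
\item[$(*)$] whenever $\Phi_1\not\sim_\Gamma\Phi_2$, the two formulas differ at a model of $\Gamma$ of length at most $N=\ell(|\Phi_1|+|\Phi_2|+|\Gamma|)$.
\end{itemize}
It applies to $\Phi_1=\sum_{\vec X}\varphi_1\cond\prod_x\Psi_1$ and $\Phi_2=\sum_{\vec Y}\varphi_2\cond\prod_x\Psi_2$, with the threshold $l=2^{N\cdot\max\{|\vec X|,|\vec Y|\}}$.
It concludes $\Gamma\vdash\Phi_1\approx\Phi_2$ from $\Gamma\models\Phi_1\le_l\Phi_2$ and $\Gamma\models\Phi_2\le_l\Phi_1$.
Here $\Phi_1\le_l\Phi_2$ is an \MSO\ formula expressing that $m_2(\gamma)\ge\min\{l,m_1(\gamma)\}$ for every string $\gamma$, where $m_i(\gamma)$ is the multiplicity of $\gamma$ in the value of $\Phi_i$.

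\begin{corollary}[{\cite[Theorem 7]{AP21}}]\label{cor:original}
There is a computable $\ell$ with property $(*)$.
For any such $\ell$, the axioms of Table~\ref{tab:axioms} together with (C17) are sound and complete for \cwMSO.
\end{corollary}

\begin{proof}
Up to injective renaming of variables and weights, there are finitely many triples $(\Phi_1,\Phi_2,\Gamma)$ of total size $n$, and we can list them with natural numbers as weights.
For each, search in parallel for a derivation from Table~\ref{tab:axioms} and for a model of $\Gamma$ at which the formulas differ.
Derivations can be checked because \MSO\ validity is decidable, and by Theorem~\ref{thm:main} exactly one search succeeds.
Let $\ell(n)$ be the greatest length of a model found, or $1$ if there is none.

Now take any $\ell$ with property $(*)$, and assume the premises of (C17).
On a word of length at most $N$, each $\Phi_i$ has at most $l$ summands, so $m_i(\gamma)\le l$ for all $\gamma$.
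The premises then give $m_1=m_2$ at every model of $\Gamma$ of length at most $N$.
By $(*)$, $\Phi_1\sim_\Gamma\Phi_2$.
\end{proof}

\section{Equational Satisfiability is Undecidable with One Weight}\label{sec:undec}

The equational satisfiability problem asks whether two given formulas have the same value at some $(w,\sigma)$.
We reduce from the halting problem for two-counter machines.
As in \cite{AP21}, the alphabet is built from the machine.

A two-counter machine has a finite set $\Delta$ of transitions between states.
Each carries an instruction $\mathtt{inc}_j$, $\mathtt{dec}_j$, or $\mathtt{zero}_j$, with $j\in\{1,2\}$.
These respectively add one to counter $j$, subtract one from it, and require it to be zero; counters must stay in $\mathbb N$.
By Minsky's theorem \cite[Chapter 14]{M67}, there is a fixed machine, with states $p_0\ne h$, for which one cannot decide, given $m$, whether some run from $p_0$ with counters $(m,0)$ reaches $h$.

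\begin{theorem}\label{thm:undec}
There is a finite alphabet over which, for every nonempty $R$, equational satisfiability is undecidable for \cwFO, and hence for \cwMSO.
\end{theorem}

\begin{proof}
Let $\Sigma=\Delta\cup\{c_1,c_2\}$.
A word factors uniquely as $w=u_0t_1u_1\cdots t_nu_n$, with $t_i\in\Delta$ and $u_i\in\{c_1,c_2\}^*$.
We read the number $|u_i|_j$ of letters $c_j$ in $u_i$ as the value of counter $j$ after $i$ steps.
Let $\mathtt{near}(x,y)$ be the first-order formula saying that $x$ carries a transition and no position strictly between $x$ and $y$ does.
With it we can write, given $m$, a first-order sentence $\theta$ which says that
\begin{enumerate}
\item $u_0=c_1^m$ and $n\ge1$;
\item $t_1$ starts in $p_0$, each $t_{i+1}$ starts where $t_i$ ends, and $t_n$ ends in $h$; and
\item if $t_i$ carries $\mathtt{zero}_j$, then $c_j$ does not occur in $u_{i-1}$.
\end{enumerate}
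Write $[P]$ for $1$ if $P$ holds and for $0$ otherwise.
The machine reaches $h$ exactly when some word satisfies $\theta$ and, for all $1\le i\le n$ and $j\in\{1,2\}$,
\begin{equation}\label{eq:step}
|u_{i-1}|_j+[t_i\text{ carries }\mathtt{inc}_j]=|u_i|_j+[t_i\text{ carries }\mathtt{dec}_j].
\end{equation}

Let $\mathtt{inc}_j(x)$ and $\mathtt{dec}_j(x)$ say that $x$ carries a transition with that instruction, and put
\begin{align*}
\lambda_j(x,y)={}&(y<x\land\mathtt{near}(x,y)\land P_{c_j}(y))\\
&\lor(y=x\land\mathtt{inc}_j(x)),\\
\rho_j(x,y)={}&(x<y\land\mathtt{near}(x,y)\land P_{c_j}(y))\\
&\lor(y=x\land\mathtt{dec}_j(x)).
\end{align*}
Let $a_j(x)$ and $b_j(x)$ be their numbers of solutions in $y$.
At the position of $t_i$ these are the two sides of \eqref{eq:step}, and at a position without a transition both are zero.

Fix $r\in R$, let $U=\prod_{x'}r$, and write $\langle\lambda,\rho\rangle$ for
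$\sum_x\sum_y\sum_z(\lambda(x,y)\land\rho(x,z))\cond U$.
Consider the closed \cwFO\ formulas
\begin{align*}
\Phi_1={}&\langle\lambda_1,\lambda_1\rangle+\langle\rho_1,\rho_1\rangle+\langle\lambda_2,\lambda_2\rangle+\langle\rho_2,\rho_2\rangle\\
&+(\neg\theta\cond U),\\
\Phi_2={}&\langle\lambda_1,\rho_1\rangle+\langle\rho_1,\lambda_1\rangle+\langle\lambda_2,\rho_2\rangle+\langle\rho_2,\lambda_2\rangle .
\end{align*}
Their values at $w$ consist of copies of $r^{|w|}$, and the numbers of copies differ by
\[
[w\not\models\theta]+\sum_{j=1}^{2}\sum_{x=1}^{|w|}\bigl(a_j(x)-b_j(x)\bigr)^2 .
\]
This is zero exactly when $w$ satisfies $\theta$ and all the equations \eqref{eq:step}.
So $\Phi_1$ and $\Phi_2$ agree on some word if and only if the machine reaches $h$ from counters $(m,0)$.
\end{proof}

\section{Conclusion}

Every valid equation of \cwMSO\ follows from the elementary laws of conditionals, products, and sums: after passing to normal forms, it is a change of summation variables along a definable bijection.
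In particular, the more syntactic axiomatization asked for in \cite{AP21} is obtained by deleting (C17).

Two questions remain.
Our use of Dickson's lemma gives no explicit bound on the size of the bijection, and we do not know how short derivations can be made.
Also, our derivation of an equation between \cwFO\ formulas may pass through second-order formulas.
We leave open whether (C17) can be deleted from the purely first-order version of the calculus as well.

\end{document}
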